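\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Leb}{Leb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
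\newtheorem*{assu}{Assumption (A)}

\begin{document}

\begin{center}
{\huge\bf The coding complexity of semimartingales}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}\small
\noindent{\slshape\bfseries Summary.}
We determine the exact high resolution coding complexity of every $\IR^d$-valued semimartingale in $L^q[0,1]$, $1\le q<\infty$. One sequence of codebooks is almost surely optimal for all semimartingales at once, and the rescaled error converges to a functional of the absolutely continuous part of the quadratic variation. The same holds in the supremum norm for It\^o processes under logarithmic integrability conditions on the coefficients, which are shown to be optimal. Under moment assumptions we obtain the strong asymptotics of the quantization error, the entropy coding error and the distortion-rate function. The diffusion matrix may be degenerate and is merely measurable. The main tool is a maximal inequality for dyadic oscillations, which reduces the problem to Wiener integrals of step functions.
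\end{quote}

\section{Introduction}\label{intro}

This article concerns the approximation of an $\IR^d$-valued stochastic process $X=(X_t)_{t\in[0,1]}$ by reconstructions of limited complexity. Throughout, $q\in[1,\infty]$ is fixed and $\|\cdot\|$ is the norm of $L^q([0,1],\IR^d)$. Vectors and matrices carry the Euclidean norm $|\cdot|$. For a random variable $\xi\ge0$ we put $\IE_p[\xi]=\IE[\xi^p]^{1/p}$, and $\IE_\infty[\xi]$ is the essential supremum. A \emph{codebook} is a finite non-empty set $\cC\subset L^q$. A \emph{reconstruction} is a random element $\hat X$ of $L^q$ with separable range, possibly defined on an extension of the probability space. We minimize $\IE_p[\|X-\hat X\|]$ under one of the constraints
\[
\log|\mathrm{range}(\hat X)|\le r,\qquad \mathbb H(\hat X)\le r,\qquad I(X;\hat X)\le r,
\]
where $\mathbb H$ is entropy and $I$ is mutual information. The infima are the \emph{quantization error} $D^Q(r|X,p)$, the \emph{entropy coding error} $D^E(r|X,p)$ and the \emph{distortion-rate function} $D^I(r|X,p)$. Clearly $D^I\le D^E\le D^Q$.

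For the Wiener process, Dereich and Scheutzow \cite{DS06} proved that $\sqrt r\,D^Q$ and $\sqrt r\,D^E$ converge. Dereich \cite{D04} studied diffusions with a \emph{scalar}, H\"older continuous diffusion coefficient. He found the limit of $\sqrt r\,D^Q$ for $q=\infty$. For $q=p<\infty$ he gave an upper bound and conjectured that it is tight. For real-valued diffusions, strong asymptotics for quantization and entropy coding in both kinds of norm appeared in \cite{D08a,D08b}. These results rest on writing the martingale part as a time-changed Wiener process, which is not possible for a general diffusion matrix.

Beyond this setting the results known to us concern the order of the error. Luschgy and Pag\`es \cite{LP06,LP08} obtained the order $r^{-1/2}$ for certain diffusions and, for $q<\infty$, the corresponding upper bound for It\^o processes with uniformly bounded moments of the coefficients. Smooth multidimensional diffusions are treated in \cite{CDMR09} and L\'evy processes in \cite{AD09}. Recently, He and Yuan \cite{HY26} proved $D^Q(r|X,p)=O(r^{-1/2})$ in the supremum norm for It\^o processes with matrix-valued coefficients. They require the coefficients to be bounded in time by a random variable with a finite moment of order larger than $p$. We shall identify the exact constant, and do so for a much larger class of processes.

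We work on a filtered probability space satisfying the usual conditions. Let $X$ be a c\`adl\`ag semimartingale with $X_0=0$. We write $\sig_t$ for the positive semidefinite square root of the Lebesgue density of the absolutely continuous part of the matrix-valued quadratic variation $[X]$. For functions $b,g$ on $[0,1]$ let
\[
\beta_b(h)=\sqrt{\log(e/h)}\,\sup_{\Leb(E)\le h}\int_E|b_t|\,dt,\qquad \|b\|_*=\sup_{0<h\le1}\beta_b(h),
\]
\[
\Phi(x)=x^2\log(e+x),\qquad \|g\|_\Phi=\inf\Bigl\{\lambda>0:\int_0^1\Phi(|g_t|/\lambda)\,dt\le1\Bigr\}.
\]

\begin{assu}
If $q<\infty$, nothing further is assumed. If $q=\infty$, then $X=M+\int_0^\cdot b_t\,dt$, where $M$ is a continuous local martingale with $[M]=\int_0^\cdot\sig_t^2\,dt$, and almost surely
\[
\int_0^1\Phi(|\sig_t|)\,dt<\infty\qquad\text{and}\qquad\lim_{h\downarrow0}\beta_b(h)=0 .
\]
\end{assu}

The condition on $b$ holds, for instance, if $\int_0^1|b_t|\sqrt{\log(e+|b_t|)}\,dt<\infty$.

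Let $W$ be a $d$-dimensional Wiener process. For a $d\times d$ matrix $\Sigma$ define $K(\Sigma)\ge0$ by
\begin{equation}\label{defK}
K(\Sigma)^2=\sup_{\eps>0}\ \eps^2\,\inf\bigl\{I(\Sigma W;Z):\IE_q[\|\Sigma W-Z\|]\le\eps\bigr\}.
\end{equation}
The function $K$ satisfies $K(a\Sigma)=|a|K(\Sigma)$. We shall see that it is finite, continuous and positive for $\Sigma\ne0$. The complexity of $X$ is governed by the random variable
\[
\Lambda=\Bigl(\int_0^1K(\sig_t)^s\,dt\Bigr)^{1/s},\qquad\text{where}\quad \frac1s=\frac12+\frac1q .
\]
Our main result is pathwise and needs no moments.

\begin{theo}\label{main}
\begin{enumerate}
\item[(i)] There are codebooks $(\cC_n)_{n\in\IN}$ with $\log|\cC_n|\le n$, depending only on $d$ and $q$, such that every $X$ satisfying (A) has
\[
\lim_{n\to\infty}\sqrt n\,\dist(X,\cC_n)=\Lambda\qquad\text{a.s.}
\]
\item[(ii)] If $X$ satisfies (A) and $(\cC'_n)$ are any codebooks with $\log|\cC_n'|\le n$, then
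\[
\liminf_{n\to\infty}\sqrt n\,\dist(X,\cC'_n)\ge\Lambda\qquad\text{a.s.}
\]
\end{enumerate}
\end{theo}

In particular, for $q<\infty$ the drift, the jumps and the singular part of $[X]$ do not contribute.

To state the results on moments, we measure the size of $X$ by
\[
\Gamma=\begin{cases}M^*+\br M_1^{1/2}+|A|_{\rm var}&\text{if }q<\infty,\\ \|\sig\|_\Phi+\|b\|_*&\text{if }q=\infty.\end{cases}
\]
In the first line $X=M+A$ is any decomposition, with $M_0=0$, into a locally square integrable martingale and a process of finite total variation $|A|_{\rm var}$. We write $M^*=\sup_t|M_t|$, and $\br M$ is the trace of the predictable covariation.

\begin{theo}\label{quant}
Assume (A) and let $0<p<\infty$. Then $\liminf_{r\to\infty}\sqrt r\,D^Q(r|X,p)\ge\IE_p[\Lambda]$. If $\IE[\Gamma^p]<\infty$, then $\IE_p[\Lambda]<\infty$, and
\begin{equation}\label{eqQ}
\lim_{r\to\infty}\sqrt r\,D^Q(r|X,p)=\IE_p[\Lambda]
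\end{equation}
holds if and only if the real random variable $\|X\|$ has $p$-th moment quantization error $o(r^{-1/2})$. This is the case if $\IE\bigl[\|X\|^p(\log\log(e^e+\|X\|))^{p/2}\bigr]<\infty$, and in particular if $\IE[\Gamma^{p'}]<\infty$ for some $p'>p$.
\end{theo}

\begin{theo}\label{entr}
Assume (A), let $0<p\le\infty$, and put $1/\bar p=1/2+1/p$. If $\IE[\Gamma^{\bar p}]<\infty$, then
\[
\lim_{r\to\infty}\sqrt r\,D^E(r|X,p)=\lim_{r\to\infty}\sqrt r\,D^I(r|X,p)=\IE_{\bar p}[\Lambda]<\infty.
\]
\end{theo}

Consider a solution of $dX_t=b(X_t,t)\,dt+\varsigma(X_t,t)\,dW_t$, $X_0=0$, with Borel coefficients of linear growth and matrix-valued $\varsigma$. Then $\Gamma$ has all moments, so the three theorems apply for all $p$ and $q$. For scalar $\varsigma$ one has $\Lambda=K(\mathrm{Id})\|\sig\|_{L^s[0,1]}$, where $\sig_t$ is read as a scalar. This gives the supremum norm formula of \cite{D04} and the $L^p$ formula conjectured there, in every dimension and without H\"older continuity. For $q=2$ the constant is explicit:
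\begin{equation}\label{hilb}
\Lambda=\frac{\sqrt2}{\pi}\int_0^1\tr\sig_t\,dt .
\end{equation}
For other $q$ we do not know a closed form for $K$, and we do not claim that the moment conditions on $\Gamma$ are necessary. On the other hand, (A) is the weakest possible condition on the distribution functions of $|\sig|$ and $|b|$. We write $g\prec f$ if $\Leb(|g|>x)\le\Leb(f>x)$ for all $x>0$.

\begin{theo}\label{sharp}
Let $q=\infty$, $d=1$, and let $f:[0,1]\to[0,\infty)$ be measurable.
\begin{enumerate}
\item[(i)] Suppose that $f\in L^2$ and $\int_0^1\Phi(f)\,dt=\infty$. There are a martingale $X=\int_0^\cdot\sig\,dW$ with $\sig\prec f$ a.s.\ and rates $r_k\to\infty$ such that $\sqrt{r_k}\dist(X,\cC'_k)\to\infty$ in probability whenever $\log|\cC'_k|\le r_k$.
\item[(ii)] Suppose that $f\in L^1$ and $\limsup_{h\downarrow0}\beta_f(h)>0$. There are a process $X=\int_0^\cdot b\,dt$ with $b\prec f$ a.s., rates $r_k\to\infty$ and $a>0$ such that $\IP(\sqrt{r_k}\dist(X,\cC'_k)\ge a)\to1$ whenever $\log|\cC'_k|\le r_k$. Note that $\Lambda=0$ here.
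\end{enumerate}
\end{theo}

Our coding scheme has two steps:
\begin{enumerate}
\item replace $\sig$ by a step process $H$ with finitely many possible paths, and spend almost the whole rate on $\int H\,dW$;
\item code the remainder $X-\int H\,dW$ on an adaptive dyadic partition.
\end{enumerate}
On the event $\{H=h\}$ the first process coincides with the Gaussian process $\int h\,dW$. Hence almost sure statements transfer directly, and no decoupling is needed.

This architecture follows the proof of Zador's theorem in \cite{GL00}. Adaptive dyadic partitions go back to Birman and Solomyak \cite{BS67} (see also \cite{CDDD01}). He and Yuan \cite{HY26} used them, together with coded endpoint increments, for It\^o processes with bounded coefficients in the supremum norm. Lemma \ref{tree} is a version of that code for all $q$, and Theorem \ref{sharp} refines the random-location device of a counterexample in \cite{HY26}. The Gaussian part combines Shannon's random coding argument \cite{S59} with self-similarity and concentration, in the spirit of \cite{DS06}.

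The article is organized as follows. Section \ref{sec2} introduces a functional $\rho$ that controls the dyadic code, and Section \ref{sec3} estimates it for martingales. The main representation is derived in Section \ref{sec4}, and the Gaussian problem is solved in Section \ref{sec5}. The four theorems are proved in Sections \ref{sec6} to \ref{sec9}. The letter $c$ denotes varying constants that depend only on $d$, $q$ and any indicated subscripts. For $q=\infty$, power means of order $q$ are read as maxima.

\section{Dyadic oscillations and the quantization problem}\label{sec2}

Let $\cD_j$ consist of the closed dyadic subintervals of $[0,1]$ of length $2^{-j}$, and let $\cD=\bigcup_{j\ge0}\cD_j$. For a c\`adl\`ag function $f$ with $f(0)=0$ put $\osc(f,I)=\sup_{u,v\in I}|f(u)-f(v)|$ and
\[
T(f,\delta)=\#\{I\in\cD:|I|^{1/q}\osc(f,I)>\delta\},
\]
\[
\rho(f)=\sup_{\delta>0}\delta\,T(f,\delta)^{1/s},\qquad \bar\rho(f)=\limsup_{\delta\downarrow0}\delta\,T(f,\delta)^{1/s}.
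\]
Both functionals are homogeneous, and $\|f\|\le\osc(f,[0,1])\le\rho(f)$. Restricting $\delta$ to $2^\IZ$ changes them by a factor of at most $2$. If $f=\sum_lf_l$ pointwise, then $T(f,\sum_l\delta_l)\le\sum_lT(f_l,\delta_l)$. Put $\alpha=s/(s+1)$. Choosing $\delta_l$ proportional to $\rho(f_l)^\alpha$, and arguing likewise for $\bar\rho$, gives
\begin{equation}\label{subadd}
\rho(f)^\alpha\le\sum_l\rho(f_l)^\alpha\qquad\text{and, for finite sums,}\qquad\bar\rho(f)^\alpha\le\sum_l\bar\rho(f_l)^\alpha .
\end{equation}

\begin{lemma}\label{tree}
There are a constant $c_0$ and codebooks $(\cT_r)_{r>0}$ with $\log|\cT_r|\le r$ such that
\[
\dist(f,\lambda\cT_r)\le c_0\lambda/\sqrt r
\]
holds for all $r>0$ if $\lambda>\rho(f)$, and for all large $r$ if $\lambda>\bar\rho(f)$.
\end{lemma}

\begin{proof}
Suppose that $T:=T(f,1)<n$. The intervals counted by $T$ form a set that is closed under passing to the parent. Bisecting all of them gives a partition $I_1,\dots,I_{T+1}$ of $[0,1]$, listed from left to right. Let $j_i$ be the level of $I_i$ and $a_i=2^{j_i/q}$, so that $\osc(f,I_i)\le a_i$. Round the value of $f$ at the left endpoint of $I_i$ to a nearest point $x_i\in a_i\IZ^d$, and let $g=x_i$ on $I_i$. Then $|f-g|\le(1+\sqrt d)a_i$ on $I_i$, whence $\|f-g\|\le(1+\sqrt d)n^{1/q}$.

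We count the possible functions $g$. There are at most $4^n$ binary trees with at most $n$ leaves. We have $x_1=0$ and $|x_{i+1}-x_i|\le c\max(a_i,a_{i+1})$. So, given the tree and $x_i$, there are at most $(c\,2^{|j_{i+1}-j_i|})^d$ choices for $x_{i+1}$. The walk through the consecutive leaves uses each of the $2T$ edges at most twice, so $\sum_i|j_{i+1}-j_i|\le4n$. Thus $g$ lies in a set $\cS_n$, independent of $f$, with $\log|\cS_n|\le c'n$.

For $r\ge c'$ let $n=\lfloor r/c'\rfloor$ and $\cT_r=n^{-1/s}\cS_n$. Put $\delta=\lambda n^{-1/s}$. Then $T(f/\delta,1)=T(f,\delta)<n$ for all $n$ if $\lambda>\rho(f)$, and for large $n$ if $\lambda>\bar\rho(f)$. In that case $\dist(f,\lambda\cT_r)\le(1+\sqrt d)\lambda n^{-1/2}$. For $r<c'$ take $\cT_r=\{0\}$ and use $\|f\|\le\rho(f)$.
\end{proof}

\begin{lemma}\label{drift}
\begin{enumerate}
\item[(i)] If $q<\infty$ and $f$ has finite variation, then $\rho(f)\le c|f|_{\rm var}$ and $\bar\rho(f)=0$.
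\item[(ii)] If $q=\infty$ and $f=\int_0^\cdot b\,dt$, then $\rho(f)\le c\|b\|_*$. If $\beta_b(h)\to0$ as $h\downarrow0$, then $\bar\rho(f)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $|f|_{\rm var}=1$ in (i) and $\|b\|_*=1$ in (ii). Then $T(f,\delta)=0$ for $\delta\ge1$, so let $\delta<1$.

(i) We have $T(f,\delta)\le\sum_j\min(2^j,2^{-j/q}/\delta)\le c\,\delta^{-q/(q+1)}$, and $q/(q+1)<s$.

(ii) Let $n_j$ be the number of intervals of level $j$ counted by $T(f,\delta)$. If $n_j\ge1$, integration of $|b|$ over their union gives $n_j\delta\le(\log(e2^j/n_j))^{-1/2}\le1$. The levels with $2^j\le\delta^{-2}$ contribute at most $2\delta^{-2}$. At the other levels $n_j\le2^{j/2}$, and therefore $n_j\le2/(\delta\sqrt j)$. This forces $n_j=0$ for $j>4\delta^{-2}$. Summing, we get $T(f,\delta)\le10\,\delta^{-2}$.

If $b$ is bounded, then $T(f,\delta)=O(1/\delta)$ and $\bar\rho(f)=0$. If $\beta_b(h)\to0$, then $\|b1_{\{|b|>k\}}\|_*\to0$ as $k\to\infty$, and the last claim follows from (\ref{subadd}).
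\end{proof}

\section{Oscillations of martingales}\label{sec3}

Let $M$ be a locally square integrable martingale with $M_0=0$. For $I=[u,v]$ write $\br M(I)=\br M_v-\br M_u$.

\begin{lemma}\label{count}
Let $\psi(y)=1\wedge y$. If $M$ is continuous, we may also take $\psi(y)=1\wedge y^2$. There is a constant $c_1$ such that, for all $j\ge0$ and $a,k>0$, the variable
\[
Z_j(a)=\Bigl(\#\{I\in\cD_j:\osc(M,I)>a\}-c_1\sum_{I\in\cD_j}\psi\bigl(\br M(I)/a^2\bigr)\Bigr)^+
\]
satisfies $\IE[Z_j(a)^k]\le c_k\,\IP(M^*>a/2)$.
\end{lemma}

\begin{proof}
Let $I_i=[t_{i-1},t_i]$ be the intervals of $\cD_j$. Put $\xi_i=1_{\{\osc(M,I_i)>a\}}$ and $\eta_i=\psi(\br M(I_i)/a^2)$. Lenglart's inequality \cite{L77} states that a locally square integrable martingale $N$ with $N_0=0$ satisfies
\[
\IP(N^*>a/2)\le4a^{-2}\,\IE[\br N_1\wedge a^2]+\IP(\br N_1\ge a^2).
\]
If $N$ is continuous, we may stop it when $\br N$ reaches $a^2$ and use the Burkholder--Davis--Gundy (BDG) inequality. This replaces the first term by $ca^{-4}\IE[(\br N_1\wedge a^2)^2]$. Apply these bounds to the increments of $M$ on $I_i$, multiplied by the indicator of an event in $\cF_{t_{i-1}}$. We get
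\[
\IE[\xi_i|\cF_{t_{i-1}}]\le c'\,\IE[\eta_i|\cF_{t_{i-1}}]
\]
with a constant $c'\ge1$. Let $c_1=4c'$. Since $e^{\xi_i/c_1-\eta_i}\le1-\eta_i/2+2\xi_i/c_1$, the products of the factors $e^{\xi_i/c_1-\eta_i}$ form a supermartingale.

Let $\nu$ be the first index with $\xi_\nu=1$. If there is none, then $Z_j(a)=0$. Otherwise $M^*>a/2$ and $Z_j(a)\le1+(\sum_{i>\nu}(\xi_i-c_1\eta_i))^+$. Conditioning on $\cF_{t_\nu}$ yields
\[
\IP(Z_j(a)>1+c_1x)\le e^{-x}\,\IP(M^*>a/2)\qquad(x\ge0),
\]
and the lemma follows.
\end{proof}

\begin{propo}\label{martq}
Let $q<\infty$. For every $p>0$,
\[
\IE[\rho(M)^p]\le c_p\,\IE\bigl[(M^*)^p+\br M_1^{p/2}\bigr].
\]
Moreover, $\bar\rho(M)\le c\br M_1^{1/2}$ a.s. If $d\br M$ is a.s.\ singular, then $\bar\rho(M)=0$ a.s.
\end{propo}

\begin{proof}
For $\delta\in2^\IZ$ we have $T(M,\delta)\le c_1F(\delta)+Z(\delta)$, where
\[
F(\delta)=\sum_{j\ge0}\sum_{I\in\cD_j}1\wedge\frac{\br M(I)}{\delta^22^{2j/q}},\qquad Z(\delta)=\sum_{j\ge0}Z_j(\delta2^{j/q}).
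\]
Since $Z(\delta)\le2\sup_j(1+j)^2Z_j(\delta2^{j/q})$, Lemma \ref{count} gives
\begin{equation}\label{Zsum}
\IE\sum_{\delta\in2^\IZ}\delta^pZ(\delta)^{p/s}\le c_p\sum_j(1+j)^{2p/s}\sum_{\delta\in2^\IZ}\delta^p\,\IP\bigl(2M^*>\delta2^{j/q}\bigr)\le c_p\,\IE[(M^*)^p].
\end{equation}
Furthermore, $F(\delta)\le\sum_j\min(2^j,\br M_1\delta^{-2}2^{-2j/q})\le c\,\br M_1^{s/2}\delta^{-s}$. This proves the moment bound.

For the remaining claims we may assume, by stopping, that $\IE[(M^*)^2]<\infty$. Then (\ref{Zsum}) implies $\delta^sZ(\delta)\to0$ a.s.\ as $\delta\downarrow0$, and the bound on $\bar\rho(M)$ follows.

Finally, let $m_j(t)=2^j\br M(I)$ for $t\in I\in\cD_j$, and let $y_j=2^j\delta^s$. Then
\[
\delta^sF(\delta)=\sum_j\int_0^1y_j\wedge\bigl(m_j(t)\,y_j^{-2/q}\bigr)\,dt .
\]
The terms with $y_j\notin[1/L,L]$ add up to at most $c(L^{-1}+\br M_1L^{-2/q})$. The number of other terms is bounded, and their indices tend to infinity as $\delta\downarrow0$. In the singular case $m_j\to0$ almost everywhere, so these terms tend to zero by bounded convergence. Now let $L\to\infty$.
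\end{proof}

For the supremum norm the weight $2^{-2j/q}$ is missing. The logarithm in $\Phi$ takes its place.

\begin{propo}\label{martinf}
Let $q=\infty$, and let $M$ be continuous with $\br M=\int_0^\cdot g_t^2\,dt$, $g\ge0$. For every $p>0$,
\[
\IE[\rho(M)^p]\le c_p\,\IE[\|g\|_\Phi^p].
\]
\end{propo}

\begin{proof}
1.) Suppose first that $\int_0^1\Phi(g_t)\,dt\le1$ a.s. We show that every moment of $\rho(M)$ is bounded by a constant. Put $M^{[j]}=\int1_{\{g>2^{j/8}\}}\,dM$. Then
\begin{equation}\label{layers}
\sum_{j\ge0}\br{M^{[j]}}_1=\int_0^1g_t^2\,\#\{j\ge0:g_t>2^{j/8}\}\,dt\le v^2
\end{equation}
for an absolute constant $v$. Define
\[
V=\sup_j\max_{I\in\cD_j}2^{j/4}\osc(M-M^{[j]},I),\qquad S=\sum_j\sum_{I\in\cD_j}\osc(M^{[j]},I)^2.
\]
By the BDG inequality, $\IE[V^k]\le c_k\sum_j2^j\,2^{jk/4}(2^{j/8}2^{-j/2})^k<\infty$ for $k>8$.

For $S$ we use the usual argument of John--Nirenberg type (cf.\ \cite{G73}). Take finitely many of the martingales $\int1_I\,dM^{[j]}$, $I\in\cD_j$, and call them $N^i$. The process $Q_t=(\sum_i\sup_{u\le t}|N_u^i|^2)^{1/2}$ is continuous and increasing. For a stopping time $\tau\le1$, Minkowski's inequality gives
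\[
(Q_1-Q_\tau)^2\le\sum_i\sup_{u\ge\tau}|N^i_u-N^i_\tau|^2 .
\]
By Doob's inequality and (\ref{layers}), the right-hand side has $\cF_\tau$-conditional expectation at most $4v^2$. Stopping when $Q$ reaches $4vk$, we obtain $\IP(Q_1\ge4v(k+1))\le\frac14\IP(Q_1\ge4vk)$ for $k\ge0$. By monotone convergence, every moment of $S$ is bounded by a constant.

Now let $\delta=2^{-i}$ with $i\ge0$, and let $\psi(y)=1\wedge y^2$. For $I\in\cD_{2i+m}$ with $m\ge0$ we have $\br M(I)\le2^{m/4}|I|+\br{M^{[m]}}(I)$. Since $\psi(x+y)\le4x^2+2y$,
\[
\sum_{I\in\cD}\psi\bigl(\br M(I)/\delta^2\bigr)\le\delta^{-2}+\sum_{m\ge0}\delta^{-2}\bigl(4\cdot2^{-m/2}+2\br{M^{[m]}}_1\bigr)\le c\,\delta^{-2}.
\]
At a level $j$ with $2^{-j/4}V\le\delta/2$, every interval counted by $T(M,\delta)$ has $\osc(M^{[j]},I)>\delta/2$. These levels therefore contribute at most $4S\delta^{-2}$ in total. At the other levels $1<2V2^{-j/4}/\delta$, and we use Lemma \ref{count}. Altogether,
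\[
\sup_{i\ge0}\,2^{-2i}\,T(M,2^{-i})\le4S+c+2V\sum_{i,j\ge0}2^{-i-j/4}Z_j(2^{-i}).
\]
Every moment of the right-hand side is bounded by a constant. For $\delta>1$ we have $\delta^2T(M,\delta)\le(2M^*)^2T(M,1)$, and $\br M_1\le1$. This completes the first step.

2.) In general we may assume that $\gamma=\|g\|_\Phi$ is a.s.\ finite. For $l\in\IZ$ let
\[
\tau_l=1\wedge\inf\Bigl\{t:\int_0^t\Phi(2^{-l}g_u)\,du>1\Bigr\},\qquad M^{(l)}=M_{\cdot\wedge\tau_{l+1}}-M_{\cdot\wedge\tau_l}.
\]
Then $M=\sum_lM^{(l)}$, and $M^{(l)}$ vanishes off $B_l=\{\tau_l<1\}=\{\gamma>2^l\}$. Consequently $M^{(l)}$ remains a martingale with the same bracket under $\IP(\,\cdot\,|B_l)$, and step 1 applies to $2^{-l-1}M^{(l)}$ under this measure. So $\xi_l=2^{-l}\rho(M^{(l)})$ satisfies $\IE[\xi_l^{2p}]\le c_p\IP(B_l)$. For $\Xi=\sup_l2^l\xi_l^2$ it follows that
\[
\IE[\Xi^p]\le c_p\sum_l2^{lp}\,\IP(\gamma>2^l)\le c_p\,\IE[\gamma^p].
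\]
Since $\rho(M^{(l)})\le2^{l/2}\Xi^{1/2}1_{\{2^l<\gamma\}}$, inequality (\ref{subadd}) gives $\rho(M)\le c(\gamma\Xi)^{1/2}$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Lemma \ref{drift} and the two propositions show that, under (A),
\begin{equation}\label{maximal}
\IE[\rho(X)^p]\le c_p\,\IE[\Gamma^p]\qquad(0<p<\infty).
\end{equation}

\section{Main representation of the semimartingale}\label{sec4}

By a \emph{step function} we mean a function $h:[0,1]\to\IR^{d\times d}$ that, for some $m$, is constant on each of the intervals $((l-1)/m,l/m]$. Let $\cH$ be the countable set of step functions with rational entries, and put $Y^h=\int_0^\cdot h\,dW$. For a random element $H$ of $\cH$, the process $Y^H$ equals $Y^h$ on $\{H=h\}$.

\begin{propo}\label{repr}
Assume (A). On an extension of the probability space there are a Wiener process $W$ and random elements $H_k$ of $\cH$, each taking finitely many values, such that
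\[
\|H_k-\sig\|_{L^2[0,1]}\to0\qquad\text{and}\qquad\bar\rho(X-Y^{H_k})\to0\qquad\text{in probability.}
\]
\end{propo}

\begin{proof}
Let $X^c$ be the continuous martingale part of $X$. The difference $[X]-[X^c]$ is purely atomic, so $\sig^2$ is also the density of the absolutely continuous part of $[X^c]$. We take a predictable version of $\sig$. Choose a predictable set $N$ whose sections are Lebesgue null and carry the singular part of $d\br{X^c}$. Write $X^c=M^{\rm ac}+M^{\rm sing}$ with $M^{\rm sing}=\int1_N\,dX^c$. Let $\sig^+$ be the pseudo-inverse of $\sig$, and let $W'$ be an independent Wiener process. By L\'evy's characterization,
\[
W=\int\sig^+\,dM^{\rm ac}+\int(\mathrm{Id}-\sig^+\sig)\,dW'
\]
is a Wiener process, and $M^{\rm ac}=\int\sig\,dW$.

There are predictable $H_k$, each with finitely many values in $\cH$, that converge to $\sig$ in probability: in $L^2[0,1]$ if $q<\infty$, and in the stronger norm $\|\cdot\|_\Phi$ if $q=\infty$. Indeed, $\sig1_{\{|\sig|\le L\}}\to\sig$ a.s.\ in the respective norm as $L\to\infty$. Bounded predictable processes can be approximated by such $H_k$ in $L^4(\IP\otimes dt)$, and $\|\cdot\|_\Phi\le c\|\cdot\|_{L^4[0,1]}$. Put $N^k=\int(\sig-H_k)\,dW=M^{\rm ac}-Y^{H_k}$.

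If $q=\infty$, Lemma \ref{drift} and (\ref{subadd}) give $\bar\rho(X-Y^{H_k})\le\rho(N^k)$. Stop $N^k$ when $\int_0^t\Phi(|\sig-H_k|/\eps)\,du$ exceeds $1$. With probability tending to one this does not alter $N^k$. By Proposition \ref{martinf} the stopped process has $\IE[\rho]\le c\eps$. Hence $\rho(N^k)\to0$ in probability.

If $q<\infty$, we use the canonical representation of a semimartingale \cite[II.2.34]{JS03}. For each $\eps>0$ it gives $X=X^c+M^\eps+A^\eps$. Here $A^\eps$ has finite variation and $M^\eps$ is the compensated sum of the jumps of size at most $\eps$. If $\nu$ is the compensator of the jump measure, then
\[
\br{M^\eps}_1\le\int|x|^21_{\{|x|\le\eps\}}\,\nu([0,1],dx)\longrightarrow0\qquad\text{a.s. as }\eps\downarrow0 .
\]
We have $X-Y^{H_k}=N^k+M^{\rm sing}+M^\eps+A^\eps$. Apply (\ref{subadd}), Lemma \ref{drift} and Proposition \ref{martq}, and let $\eps\downarrow0$ along a sequence. This yields $\bar\rho(X-Y^{H_k})\le c\|\sig-H_k\|_{L^2[0,1]}$ a.s.
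\end{proof}

\section{Coding complexity of $Y^h$}\label{sec5}

For a step function $h$ and $\eps\ge0$ let
\[
R_h(\eps)=\inf\{I(Y^h;Z):\IE_q[\|Y^h-Z\|]\le\eps\},\qquad\Lambda(h)=\|K(h)\|_{L^s[0,1]}.
\]
We write $R_\Sigma$ if $h\equiv\Sigma$, so that $K(\Sigma)^2=\sup_\eps\eps^2R_\Sigma(\eps)$.

We need two classical facts. First, the unit ball $U$ of the Cameron--Martin space of $Y^h$ is bounded in the Sobolev space $H^1$. It therefore has $\delta$-nets in the supremum norm of size at most $e^{c_h/\delta}$, for every $\delta>0$ \cite{BS67}. Second, Borell's inequality \cite{B75} implies the following for a closed set $B\subset C([0,1],\IR^d)$ and $0\le x\le k$: if $\IP(Y^h\in B)\ge e^{-x^2/2}$, then $\IP(Y^h\notin B+kU)\le e^{-(k-x)^2/2}$.

\begin{lemma}\label{blow}
Let $\eps,x\ge0$ and $\eps'\in(0,1]$. Suppose that $\IP(\dist(Y^h,\cC)\le\eps)\ge e^{-x^2/2}$.
\begin{enumerate}
\item[(i)] For $k\in\IN$ with $k\ge x$ there is a codebook $\cC'$ with $\log|\cC'|\le\log|\cC|+c_hk/\eps'$ and $\IP(\dist(Y^h,\cC')>\eps+\eps')\le e^{-(k-x)^2/2}$.
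\item[(ii)] $R_h(\eps+\eps')\le\log|\cC|+c_h(x+1)/\eps'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cN_k$ be an $\eps'$-net of $kU$ with $\log|\cN_k|\le c_hk/\eps'$. Then $\cC'=\cC+\cN_k$ proves (i).

For (ii), let $\kappa$ be the least $k\ge1$ with $\dist(Y^h,\cC+\cN_k)\le\eps+\eps'$. Let $Z$ be a nearest point of $\cC+\cN_\kappa$. By (i), $\IE[\kappa]\le x+3$. An $\IN$-valued variable satisfies $\mathbb H(\kappa)\le\IE[\kappa]$. Hence $I(Y^h;Z)\le\mathbb H(Z)\le\IE[\kappa]+\log|\cC|+c_h\IE[\kappa]/\eps'$.
\end{proof}

Given $m\in\IN$ and a process $Y$, we denote its rescaled pieces by
\begin{equation}\label{pieces}
Y_l(t)=\sqrt m\,\bigl(Y(\tfrac{l-1+t}m)-Y(\tfrac{l-1}m)\bigr)\qquad(t\in[0,1],\ l=1,\dots,m).
\end{equation}
Suppose that $Y=Y^h$ and that $h=\Sigma_l$ on the $l$-th of the $m$ intervals. Then the $Y_l$ are independent, and $Y_l$ has the law of $\Sigma_lW$.

\begin{lemma}\label{super}
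We have $K(\Sigma)^2=\lim_{\eps\downarrow0}\eps^2R_\Sigma(\eps)$ and $K(\Sigma)\le c|\Sigma|$. For every step function $h$,
\[
\liminf_{\eps\downarrow0}\eps^2R_h(\eps)\ge\Lambda(h)^2.
\]
\end{lemma}

\begin{proof}
Let $Y=Y^h$ and $\IE_q[\|Y-Z\|]\le\eps$. Put $Z_l(t)=\sqrt m\,(Z(\frac{l-1+t}m)-Y(\frac{l-1}m))$ and $\eps_l=\IE_q[\|Y_l-Z_l\|]$. The process $Z_l$ is a function of $(Z,Y_1,\dots,Y_{l-1})$. By the chain rule and independence,
\begin{equation}\label{chain}
I(Y;Z)=\sum_{l=1}^mI(Y_l;Z,Y_1,\dots,Y_{l-1})\ge\sum_{l=1}^mR_{\Sigma_l}(\eps_l),\qquad\Bigl(\frac1m\sum_{l=1}^m\eps_l^q\Bigr)^{1/q}\le\sqrt m\,\eps .
\end{equation}
The function $R_\Sigma$ is non-increasing. For $q<\infty$ it is convex in $\eps^q$, since reconstructions can be mixed. So (\ref{chain}) gives $R_\Sigma(\eps)\ge mR_\Sigma(\sqrt m\,\eps)$ for all $m$. Choosing $m=\lfloor\eps_0^2/\eps^2\rfloor$, we see that $\liminf_{\eps\downarrow0}\eps^2R_\Sigma(\eps)\ge\eps_0^2R_\Sigma(\eps_0)$ for every $\eps_0>0$. Thus the limit exists and equals the supremum.

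By (\ref{maximal}) we can fix $\lambda$ with $\IP(\rho(W)<\lambda)\ge1/2$. Let $\Sigma\neq0$, and note that $\rho(\Sigma W)\le|\Sigma|\rho(W)$. Apply Lemma \ref{blow}(ii) with $\cC=\lambda|\Sigma|\cT_r$ and $\eps=\eps'=c_0\lambda|\Sigma|/\sqrt r$. We obtain $R_\Sigma(2\eps)\le r+O(\sqrt r)$, so that $K(\Sigma)\le2c_0\lambda|\Sigma|$.

Finally, let $\theta\in(0,1)$. There is $L<\infty$ with $R_{\Sigma_l}(x)\ge(1-\theta)K(\Sigma_l)^2x^{-2}-L$ for all $l$ and $x\ge0$, where $0/0=0$. Since $1/s=1/2+1/q$, H\"older's inequality and the constraint in (\ref{chain}) give $\sum_lK(\Sigma_l)^2\eps_l^{-2}\ge\Lambda(h)^2\eps^{-2}$. Therefore $R_h(\eps)\ge(1-\theta)\Lambda(h)^2\eps^{-2}-mL$.
\end{proof}

For a pair $(Y,Z)$ with finite mutual information, let $\iota$ be the information density. This is the logarithm of the density of the joint law with respect to the product of the marginals. Recall that $\IE[\iota(Y,Z)]=I(Y;Z)$ and $\IE[\iota(Y,Z)^-]\le1$. The next lemma is Shannon's random coding bound.

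\begin{lemma}\label{random}
For $B\in\sig(Y)$ and $r,\eps\ge0$ there is a codebook $\cC$ with $\log|\cC|\le r+1$ and
\[
\IP(B,\ \dist(Y,\cC)\le\eps)\ge\tfrac12\,\IP(B,\ \iota(Y,Z)\le r,\ \|Y-Z\|\le\eps).
\]
\end{lemma}

\begin{proof}
Let $S_y=\{z:\iota(y,z)\le r,\ \|y-z\|\le\eps\}$ and $\pi(y)=\IP(Z\in S_y|Y=y)$. Then $\IP(Z\in S_y)\ge e^{-r}\pi(y)$. Hence a sample of $\lceil e^r\rceil$ independent copies of $Z$ meets $S_y$ with probability at least $1-e^{-\pi(y)}\ge\pi(y)/2$. Integrate over $B$, and fix a realization of the sample that does at least as well as the average.
\end{proof}

\begin{propo}\label{gauss}
Let $h$ be a step function.
\begin{enumerate}
\item[(i)] For every $\theta>0$ there are codebooks $(\cG^{h,\theta}_r)_{r>0}$ with $\log|\cG_r^{h,\theta}|\le r$ and
\[
\limsup_{r\to\infty}\sqrt r\,\dist(Y^h,\cG^{h,\theta}_r)\le\Lambda(h)+\theta\qquad\text{a.s.}
\]
\item[(ii)] For $0\le a<\Lambda(h)$ there is $\kappa>0$ such that, for all large $r$, every codebook with $\log|\cC|\le r$ satisfies $\IP(\dist(Y^h,\cC)\le a/\sqrt r)\le e^{-\kappa r}$.
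\end{enumerate}
\end{propo}

\begin{proof}
(i) First let $Y=\Sigma W$ and $K=K(\Sigma)$. Fix $\eta,\eps\in(0,1)$. Choose $Z$ with $\IE_q[\|Y-Z\|]\le\eps$ and $I(Y;Z)\le K^2\eps^{-2}+1$. Cut $Y$ into $n$ pieces $Y_l$ as in (\ref{pieces}), and extend these to independent copies $(Y_l,Z_l)$ of $(Y,Z)$. By the law of large numbers, with probability tending to one,
\[
\sum_{l=1}^n\iota(Y_l,Z_l)\le n(K^2\eps^{-2}+2)\qquad\text{and}\qquad\Bigl(\frac1n\sum_{l=1}^n\|Y_l-Z_l\|^q\Bigr)^{1/q}\le(1+\eta)\eps .
\]
Put $\bar Y(t)=Y(\lfloor nt\rfloor/n)$. For large $n$, Lemma \ref{random} gives a codebook of logarithmic size at most $n(K^2\eps^{-2}+3)$ that approximates $Y-\bar Y$ within $(1+\eta)\eps/\sqrt n$ with probability at least $1/3$.

To code $\bar Y$, round its values to the lattice of mesh $\eta\eps/\sqrt{dn}$. The error is at most $\eta\eps/\sqrt n$. In lattice units the increments form a vector in $\IZ^{dn}$. With probability tending to one its $\ell^1$-norm is at most $Ln$, where $L=c_\Sigma/(\eta\eps)\ge1$. There are at most $e^n(3L)^{dn}$ such vectors. So, with
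\[
r_0=K^2\eps^{-2}+4+d\log(3L),
\]
there is a codebook of logarithmic size at most $nr_0$ that approximates $Y$ within $(1+2\eta)\eps/\sqrt n$ with probability at least $1/4$.

Apply Lemma \ref{blow}(i) with $\eps'=\eta\eps/\sqrt n$ and $k=\lceil n^{1/4}\rceil$. The logarithmic size grows by $O(n^{3/4})$, and the failure probabilities become summable. Hence, almost surely, the error is eventually at most $(1+3\eta)\eps/\sqrt n$. For a given rate $r$ we use the largest admissible $n$, so that $n\sim r/r_0$. The limit superior in (i) is then at most $(1+3\eta)\eps\sqrt{r_0}$. This tends to $K$ as $\eps\downarrow0$ and then $\eta\downarrow0$.

Now let $h$ have values $\Sigma_1,\dots,\Sigma_m$, and fix $k_l>K(\Sigma_l)$. Code the piece $Y_l$ at rate $rk_l^s/\sum_ik_i^s$. Round the values $Y^h(l/m)$ to $r^{-1}\IZ^d\cap[-r,r]^d$, which costs $O(\log r)$ and a.s.\ produces an error $O(1/r)$. Since $q(1-s/2)=s$ for finite $q$, and $s=2$ for $q=\infty$, the total error is eventually at most
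\[
(1+o(1))\Bigl(\frac1m\sum_{l=1}^mk_l^s\Bigr)^{1/s}\frac1{\sqrt r}.
\]
This proves (i).

(ii) Choose $\theta>0$ with $a+\theta<\Lambda(h)$. Suppose that the bound fails for some arbitrarily large $r$. For those $r$, Lemma \ref{blow}(ii) with $x=\sqrt{2\kappa r}$ and $\eps'=\theta/\sqrt r$ gives
\[
R_h\bigl((a+\theta)/\sqrt r\bigr)\le r\bigl(1+c_h\sqrt{2\kappa}/\theta+o(1)\bigr).
\]
By Lemma \ref{super}, $\Lambda(h)^2\le(a+\theta)^2(1+c_h\sqrt{2\kappa}/\theta)$. This is false for small $\kappa$.
\end{proof}

\begin{lemma}\label{propK}
The function $K$ is continuous, and $K(\Sigma)>0$ for $\Sigma\ne0$. If $q=2$, then $K(\Sigma)=\frac{\sqrt2}\pi\tr(\Sigma\Sigma^{\sf T})^{1/2}$, so that (\ref{hilb}) holds.
\end{lemma}

\begin{proof}
Code $\Sigma W$ at rate $(1-\theta)r$ and $\Sigma'W$ at rate $\theta r$, and add the codebooks. The two parts of Proposition \ref{gauss} show that
\[
K(\Sigma+\Sigma')\le\frac{K(\Sigma)}{\sqrt{1-\theta}}+\frac{K(\Sigma')}{\sqrt\theta}\qquad(0<\theta<1).
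\]
Together with $K(\Sigma')\le c|\Sigma'|$ this gives continuity. If $\Sigma\ne0$, some coordinate of $\int_0^1\Sigma W_t\,dt$ is a non-degenerate Gaussian variable. Hence $R_\Sigma(\eps)>0$ for small $\eps$, and $K(\Sigma)>0$ by (\ref{defK}).

Let $q=2$, and let $a_i$ be the singular values of $\Sigma\neq0$. The covariance operator of $\Sigma W$ has eigenvalues $\lambda_{ik}=a_i^2\pi^{-2}(k-\frac12)^{-2}$. Kolmogorov's formula \cite[Theorem 6.9.1]{I93} states that $R_\Sigma(\eps)=\frac12\sum\log^+(\lambda_{ik}/u)$ when $\eps^2=\sum\lambda_{ik}\wedge u$. As $u\downarrow0$, we get $R_\Sigma(\eps)\sim\sum_ia_i/(\pi\sqrt u)$ and $\eps^2\sim2\sqrt u\sum_ia_i/\pi$.
\end{proof}

\section{The pathwise complexity of $X$}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main}]
Enumerate as $(h_i,\theta_i)_{i\in\IN}$ the pairs consisting of an element of $\cH$ and a rational number in $(0,1)$. Put
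\[
\cC^i_r=\cG^{h_i,\theta_i}_{(1-\theta_i)r}+\theta_i\cT_{\theta_ir},\qquad\cC_n=\bigcup_{i\le n}\cC^i_{n-\log n}.
\]
Then $\log|\cC_n|\le n$, and $\cC_n$ does not depend on $X$.

Since $K$ is continuous and $K(\Sigma)\le c|\Sigma|$, the map $h\mapsto\|K(h)\|_{L^s[0,1]}$ is continuous on $L^2[0,1]$. Fix a rational $\theta\in(0,1)$. By Proposition \ref{repr} there is a random element $H$ of $\cH$ such that the event
\[
E=\{|\Lambda(H)-\Lambda|\le\theta,\ \bar\rho(X-Y^H)<\theta\}
\]
has probability at least $1-\theta$. On $E\cap\{H=h\}$, Lemma \ref{tree} gives
\begin{equation}\label{rem}
\dist(X-Y^h,\theta\cT_{\theta r})\le c_0\sqrt{\theta/r}\qquad\text{for all large }r.
\end{equation}
By Proposition \ref{gauss}(i), applied to each of the countably many $h$, we conclude that
\[
\limsup_{n\to\infty}\sqrt n\,\dist(X,\cC_n)\le\frac{\Lambda+2\theta}{\sqrt{1-\theta}}+c_0\sqrt\theta\qquad\text{a.s. on }E.
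\]

Now let $(\cC_n')$ be as in (ii). The codebook $\cC''_n=\cC_n'-\theta\cT_{\theta n}$ has logarithmic size at most $(1+\theta)n$. By Proposition \ref{gauss}(ii) and the Borel--Cantelli lemma, almost surely for all $h\in\cH$,
\[
\liminf_{n\to\infty}\sqrt{(1+\theta)n}\,\dist(Y^h,\cC_n'')\ge\Lambda(h).
\]
Moreover, $\dist(Y^h,\cC''_n)\le\dist(X,\cC'_n)+\dist(X-Y^h,\theta\cT_{\theta n})$. Using (\ref{rem}), we obtain
\[
\liminf_{n\to\infty}\sqrt n\,\dist(X,\cC'_n)\ge\frac{\Lambda-\theta}{\sqrt{1+\theta}}-c_0\sqrt\theta\qquad\text{a.s. on }E.
\]
Letting $\theta\downarrow0$ proves (ii) and the upper bound in (i). The lower bound in (i) is a case of (ii).
\end{proof}

Applying Theorem \ref{main}(ii) to the codebooks $\lambda\cT_n$ with rational $\lambda$, we note that
\begin{equation}\label{dom}
\Lambda\le c_0\,\rho(X)\qquad\text{a.s.}
\end{equation}

\section{The quantization complexity of $X$}\label{sec7}

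\begin{proof}[Proof of Theorem \ref{quant}]
By monotonicity it suffices to consider integer rates $n$. The error $D^Q(n|X,p)$ is the infimum of $\IE_p[\dist(X,\cC)]$ over codebooks with $\log|\cC|\le n$. So the lower bound follows from Theorem \ref{main}(ii) and Fatou's lemma.

From now on let $\IE[\Gamma^p]<\infty$, and write $\rho=\rho(X)$. By (\ref{maximal}) and (\ref{dom}), the variables $\rho$, $\|X\|$ and $\Lambda$ have finite $p$-th moments.

1.) Suppose that there are sets $S_n\subset\IR$ with $\log|S_n|\le n/3$ and $\IE_p[\dist(\|X\|,S_n)]=o(n^{-1/2})$. Let $\cB_n$ be the union of $\{0\}$ and of the codebooks $2^ka\,\cT_{n/3}$, where $a\in S_n$, $a>0$ and $0\le k\le n+2$. Then $\log|\cB_n|\le n$ for large $n$. We claim that
\begin{equation}\label{backup}
\sqrt n\,\dist(X,\cB_n)\le c\rho+2\sqrt n\,\dist(\|X\|,S_n).
\end{equation}
If $\|X\|\le2^{-n}\rho$, or if $S_n$ has no point in $[\|X\|/2,2\|X\|]$, the codeword $0$ achieves this. Otherwise take such a point $a$, and the least $k\ge0$ with $2^ka>\rho$. Since $a\le2\|X\|\le2\rho$, we have $2^ka\le2\rho$ and $k\le n+2$. Lemma \ref{tree} now gives (\ref{backup}).

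It follows that the variables $(\sqrt n\dist(X,\cC_n\cup\cB_n))^p$ are uniformly integrable. By Theorem \ref{main}(i) their limit superior is at most $\Lambda^p$. As $\log|\cC_n\cup\cB_n|\le n+1$, this proves (\ref{eqQ}).

2.) Conversely, assume (\ref{eqQ}). Choose codebooks $\cC'_n$ with $\log|\cC_n'|\le n$ such that $\xi_n=\sqrt n\dist(X,\cC_n')$ satisfies $\IE[\xi_n^p]\to\IE[\Lambda^p]$. Since $\liminf\xi_n\ge\Lambda$, we have $\xi_n^p\to\Lambda^p$ in $L^1(\IP)$. Let $S_n=\{\|g\|:g\in\cC_n'\}\cup(n^{-1}\IZ\cap[0,n])$. Then $\log|S_n|=O(n)$ and
\[
\sqrt n\,\dist(\|X\|,S_n)\le n^{-1/2}+\xi_n1_{\{\|X\|>n\}}\longrightarrow0\qquad\text{in }L^p(\IP).
\]

3.) To verify the sufficient condition, let $m=\lfloor e^{n/4}\rfloor$, $L_n=(1+1/n)^m$ and $S_n=\{(1+1/n)^k:|k|\le m\}$. Then
\[
\dist(\|X\|,S_n)\le\|X\|/n+1/L_n+\|X\|1_{\{\|X\|>L_n\}},
\]
and $\log\log L_n\sim n/4$. Under the stated moment condition the right-hand side is $o(n^{-1/2})$ in $L^p(\IP)$. The final assertion follows from $\|X\|\le\rho$ and (\ref{maximal}).
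\end{proof}

\begin{remark}
The condition on $\|X\|$ does not follow from $\IE[\Gamma^p]<\infty$. Let $X_t=t\zeta$, where $\IP(\zeta=3^k)$ is proportional to $3^{-kp}/(k\log k\,(\log\log k)^2)$ for $k\ge16$. Any real number lies within $3^k/4$ of $3^k$ for at most one $k$. Hence the $p$-th power of the quantization error of $\zeta$ is at least a positive multiple of $1/\log r$.
\end{remark}

\begin{remark}
For $q=\infty$ one usually requires continuous codewords. This does not change $D^Q$ when $\IE[\|X\|^p]<\infty$. Indeed, $P_hg(t)=h^{-1}\int_0^hg((1-h)t+u)\,du$ defines a contraction from $L^\infty$ to the continuous functions. Therefore $\dist(X,P_h\cC)\le\dist(X,\cC)+\|X-P_hX\|$, and the last term tends to zero in $L^p(\IP)$ as $h\downarrow0$.
\end{remark}

\section{Entropy coding and the distortion-rate function}\label{sec8}

\begin{proof}[Proof of Theorem \ref{entr}]
By (\ref{maximal}) and (\ref{dom}), $\rho(X)$ and $\Lambda$ have finite moments of order $\bar p$.

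1.) We bound $D^E$ from above. Fix $\theta>0$, and put
\[
\Lambda'=\theta(\lfloor\Lambda/\theta\rfloor+1),\qquad\rho'=\lfloor\rho(X)\rfloor+1,\qquad m=\lceil r\Lambda'^{\,\bar p}\rceil .
\]
Since $\Lambda'>\Lambda$, Theorem \ref{main}(i) shows that $E_r=\{\dist(X,\cC_m)\le\Lambda'/\sqrt m\}$ has probability tending to one as $r\to\infty$. On $E_r$ let $\hat X$ be a nearest point of $\cC_m$. Off $E_r$ let it be a nearest point of $\rho'\cT_{r'}$, where $r'=c_0^2\,r\rho'^{\,\bar p}$. Since $1-\bar p/2=\bar p/p$, Lemma \ref{tree} gives
\[
\sqrt r\,\|X-\hat X\|\le\bigl(\Lambda'1_{E_r}+\rho'1_{E_r^c}\bigr)^{\bar p/p}.
\]
The variables $\Lambda'/\theta$ and $\rho'$ are $\IN$-valued and have a finite moment of positive order. So they have finite entropy, which does not depend on $r$. With $\mu=\IE[\Lambda'^{\,\bar p}]$, conditioning on $(\Lambda',\rho',1_{E_r})$ and dominated convergence yield
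\[
\mathbb H(\hat X)\le(\mu+o(1))\,r,\qquad\IE_p[\|X-\hat X\|]\le(\mu+o(1))^{1/p}\,r^{-1/2}.
\]
Therefore $\limsup\sqrt r\,D^E(r|X,p)\le\mu^{1/2+1/p}=\IE_{\bar p}[\Lambda']$. Now let $\theta\downarrow0$.

2.) We bound $D^I$ from below. Let $n$ run through a sequence of integers tending to infinity. Let $Z_n$ be reconstructions with $I(X;Z_n)\le n$ such that $V_n=\sqrt n\,\|X-Z_n\|$ has bounded $\IE_p[V_n]$. Put $U_n=\iota_n(X,Z_n)^+/n$, where $\iota_n$ is the information density. Then $\IE[U_n]\le1+1/n$.

The quadratic variation is a limit in probability of functions of the path, so $\Lambda$ is a.s.\ equal to a measurable function of $X$. Fix $u,v>0$ and let $B=\{\Lambda>\sqrt u\,v\}$. Lemma \ref{random} provides codebooks $\cC_n'$ with $\log|\cC'_n|\le un+1$ and
\[
\IP(B,\ U_n\le u,\ V_n\le v)\le2\,\IP\bigl(B,\ \sqrt n\,\dist(X,\cC_n')\le v\bigr).
\]
The right-hand side tends to zero. To see this, apply Theorem \ref{main}(ii) along any subsequence on which the integers $\lceil un+1\rceil$ are distinct.

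The pairs $(U_n,V_n)$ are tight. Cover a large square $[0,L]^2$ by finitely many small squares, and apply the preceding estimate with $(u,v)$ equal to their upper right corners. It follows that $\IP(\sqrt{U_n}\,V_n<\Lambda-\eta)\to0$ for every $\eta>0$. By Fatou's lemma and H\"older's inequality,
\[
\IE_{\bar p}[\Lambda]\le\liminf_n\IE_{\bar p}\bigl[\sqrt{U_n}\,V_n\bigr]\le\liminf_n\IE[U_n]^{1/2}\,\IE_p[V_n]\le\liminf_n\IE_p[V_n].
\]
Thus $\liminf\sqrt r\,D^I(r|X,p)\ge\IE_{\bar p}[\Lambda]$. Since $D^I\le D^E$, the theorem follows.
\end{proof}

\section{Optimality of assumption (A) in the supremum norm}\label{sec9}

In both examples we divide certain intervals, called \emph{cells}, into \emph{slots} of equal length. In each cell the process moves only in one slot. This slot is chosen uniformly at time zero, independently for different cells and independently of $W$.

We use the following observation. Suppose that two continuous paths are both at distance less than $\eps/4$ from a codeword $g$. Then their increments over any interval differ by less than $\eps$. Hence, if both have an increment of modulus at least $\eps$ over their chosen slot in a given cell, the two slots coincide. In this sense $g$ determines the slot.

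\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $m_j=\Leb(2^j\le f<2^{j+1})$ and $v_j=4^jm_j$. Then $\sum_{j\ge1}v_j<\infty$ and $\sum_{j\ge1}jv_j=\infty$. Fix $j_0\ge1$ with $\sum_{j\ge j_0}2^jm_j\le1$. Choose disjoint intervals $J_j\subset[0,1]$ of length $2^jm_j$ for $j\ge j_0$. Choose also disjoint finite sets $F_k\subset\{j\ge j_0\}$ with $\sum_{j\in F_k}jv_j\ge k$.

Let $\eps_k\in(0,1]$ be small, as specified below. For $j\in F_k$ place $\lfloor v_j\eps_k^{-2}\rfloor$ cells in $J_j$, each consisting of $2^j$ slots of length $4^{-j}\eps_k^2$. Let $\sig=2^j$ on the chosen slots in $J_j$, and $\sig=0$ outside all chosen slots. Then $\Leb(\sig=2^j)\le m_j$, so $\sig\prec f$.

For $j\in F_k$, the increment of $X=\int\sig\,dW$ over a chosen slot in $J_j$ is $\eps_k$ times a standard normal variable. These normal variables are independent of each other and of the choice of slots. Call a cell \emph{active} if its normal variable has modulus at least $1$. Let $S_k$ be the sum of the logarithms of the numbers of slots, taken over the active cells in $\bigcup_{j\in F_k}J_j$. A cell is active with a fixed probability $\pi_0$, and $\pi_0\log2>1/5$. By the law of large numbers we can choose $\eps_k$ so small that
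\[
\IP(S_k\ge2r_k)\ge1-1/k,\qquad\text{where }r_k=k/(10\eps_k^2).
\]
Condition on the normal variables. By the observation above, $\|X-g\|<\eps_k/4$ prescribes the slot in each of these active cells. This event therefore has conditional probability at most $e^{-S_k}$. If $\log|\cC'_k|\le r_k$, a union bound gives
\[
\IP\bigl(\dist(X,\cC'_k)<\eps_k/4\bigr)\le1/k+e^{-r_k}.
\]
Finally, $\sqrt{r_k}\,\eps_k/4=\sqrt{k/160}\to\infty$.

(ii) By rearrangement we may assume that $f$ is non-increasing. There are $a>0$ and a sequence $h_k\downarrow0$ with $\sum_k\sqrt{h_k}\le1$ and
\[
\eps_k:=\int_{h_{k+1}}^{h_k}f\,dt\ge\frac{8a}{\sqrt{\log(e/h_k)}}.
\]
For each $k$ take one cell consisting of $\lfloor h_k^{-1/2}\rfloor$ slots of length $h_k$, these cells being disjoint. Let $b$ be a translate of $f1_{(h_{k+1},h_k]}$ on the chosen slot of the $k$-th cell, and zero outside the chosen slots. Then $b\prec f$. Put $r_k=\frac14\log(e/h_k)$. If $\log|\cC'_k|\le r_k$, the observation above gives
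\[
\IP\bigl(\dist(X,\cC_k')<\eps_k/4\bigr)\le e^{r_k}/\lfloor h_k^{-1/2}\rfloor\longrightarrow0,
\]
and $\sqrt{r_k}\,\eps_k/4\ge a$.
\end{proof}

\end{document}
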